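# The Sylvester Equation for Semigroup Generators and the Lyapunov Matrix of Neutral Delay Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For bounded operators $A$ and $B$, the Sylvester equation $AX+XB=C$ is uniquely solvable for every $C$, if and only if the spectra of $A$ and $-B$ are disjoint. This criterion is known to fail when both operators are unbounded semigroup generators. In the present paper, we find the necessary and sufficient condition for arbitrary generators on Hilbert spaces: the $\varepsilon$-pseudospectra of $A$ and $-B$ must be disjoint for some $\varepsilon>0$. More precisely, we first characterize when the Sylvester operator is bounded below, onto or invertible, on the bounded operators and on every Schatten class, and we compute its spectrum. Second, we consider neutral systems with arbitrary, possibly incommensurate or distributed, delays. We prove that the Lyapunov condition is equivalent to the solvability of the operator Lyapunov equation, and to the existence of a regular delay Lyapunov matrix for every weight. This matrix is unique and is given by an explicit integral. The regularity requirement cannot be dropped: without it, existence depends on Diophantine properties of the delays.

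## 1. Introduction

The subject of this paper is the Sylvester equation

$$AX+XB=C,\tag{1.1}$$

where $A$ and $B$ generate strongly continuous semigroups $T(t)$ and $S(t)$ on nonzero complex Hilbert spaces $\mathcal H$ and $\mathcal K$, and $C:\mathcal K\to\mathcal H$ is bounded. A *solution* is a bounded operator $X:\mathcal K\to\mathcal H$ which maps $D(B)$ into $D(A)$ and satisfies (1.1) on $D(B)$. The choice $A=B^\star$ gives the Lyapunov equation. For bounded coefficients, solvability is completely described by the theorems of Rosenblum, Lumer–Rosenblum and Davis–Rosenthal [22, 18, 8], see the survey [5]. If both coefficients are unbounded, even a positive distance between $\sigma(A)$ and $\sigma(-B)$ is not enough. Counterexamples were given by Vũ [24] and, in Hilbert spaces, by Arendt, Räbiger and Sourour [3, Example 6.2].

The positive results fall into two groups. The first group restricts the class of generators. By [3], the classical criterion survives if one of the semigroups is holomorphic or if both are eventually norm continuous, see also the review in [1, Section 3]. The related question on the spectrum of $A\otimes I+I\otimes B$ was treated by Reed and Simon [21] under sectoriality assumptions. Herbst [13] used Gearhart's theorem [11] to give conditions under which this spectrum equals $\sigma(A)+\sigma(B)$ for contraction semigroups.

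The second group restricts the spectra of the semigroups. Integrating (1.1) along the semigroups gives the discrete equation

$$T(t)XS(t)-X=\int_0^tT(\xi)CS(\xi)\,d\xi,\tag{1.2}$$

to which the Lumer–Rosenblum theorem applies if $1\notin\sigma(T(t))\cdot\sigma(S(t))$. Aleksandrova and Velázquez [2] use such a reduction for periodic evolution families, and obtain an exact criterion for retarded systems, whose monodromy operator is compact. In general the condition is not necessary. If $A=B$ is the multiplication by $iy$ on $L^2(1,\infty)$, then (1.1) is uniquely solvable, while $\sigma(T(t))$ is the whole unit circle for every $t>0$. To our knowledge, no necessary and sufficient condition has been available for general generators.

A typical class outside the first group is formed by the neutral systems

$$\frac{d}{dt}\int_{[0,h]}d\mu(\theta)\,x(t-\theta)=\int_{[0,h]}d\eta(\theta)\,x(t-\theta),\tag{1.3}$$

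where $\mu,\eta$ are real $n\times n$ matrices of finite Borel measures on $[0,h]$ and $\mu(\{0\})=I$. Their quadratic Lyapunov–Krasovskii functionals are built from the following object.

**Definition 1.1** (cf. [16, 19]). Given a real matrix $W=W^T$, a function $U\in\mathcal C(\mathbb R,\mathbb R^{n\times n})$ is called a **delay Lyapunov matrix** of system (1.3) associated with $W$, if it has

1. the dynamic property:
$$\frac{d}{d\tau}\int U(\tau-\theta)\,d\mu(\theta)=\int U(\tau-\theta)\,d\eta(\theta),\qquad\tau>0,$$
2. the symmetry property: $U(-\tau)=U^T(\tau)$,
3. the algebraic property:
$$\iint\Bigl(d\mu^T(\theta)\,U(\theta-\xi)\,d\eta(\xi)+d\eta^T(\theta)\,U(\theta-\xi)\,d\mu(\xi)\Bigr)=-W.$$

Let $\Lambda$ be the set of characteristic roots of (1.3). The system satisfies the *Lyapunov condition*, if

$$\inf\{|s_1+s_2|:\ s_1,s_2\in\Lambda\}>0.\tag{1.4}$$

This condition is known to characterize the existence and uniqueness of $U$ for retarded systems [15, 16] and for neutral systems with a single delay [16]. Commensurate delays are considered in [19]. Egorov [9] proved the criterion for neutral systems with two delays under an additional constraint. The general neutral case has, as far as we know, remained open.

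The main contribution of this paper is the following criterion: *equation (1.1) has a unique solution for every $C$, if and only if*

$$\sup_{\lambda\in\mathbb C}\ \min\bigl\{\|(A-\lambda)^{-1}\|,\ \|(B+\lambda)^{-1}\|\bigr\}<\infty,$$

where the resolvent norm is set to $+\infty$ on the spectrum. Section 2 recalls the bounded case. In Section 3, we prove the criterion together with its one-sided versions. The proof passes to equation (1.2), as in [2], but uses it only to select one approximate eigenvalue of $T(1)$. The frequencies corresponding to this eigenvalue are then separated by Parseval's identity, which is the device of the Gearhart–Prüss theorem [11, 20]. In Section 4, we apply the criterion to system (1.3) and construct $U$. In Section 5, we settle the existence and uniqueness of $U$ for arbitrary delays, with no stability assumption on the system or on its difference operator.

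**Notation.** The Schatten class is denoted by $\mathfrak S_p$, $1\le p<\infty$, and $\mathfrak S_\infty$ is the space of *all* bounded operators; $\|\cdot\|_p$ is the corresponding norm. The Hilbert and Banach adjoints of $G$ are $G^\star$ and $G'$. For a closed densely defined $G$,

$$m(G)=\inf\{\|Gx\|:\ x\in D(G),\ \|x\|=1\},\qquad r_G(\lambda)=\|(G-\lambda)^{-1}\|^{-1},$$

with $r_G=0$ on $\sigma(G)$, and $\sigma_\varepsilon(G)=\{\lambda: r_G(\lambda)<\varepsilon\}$ is the pseudospectrum. We write $s=\sigma+iy$, $\bar\partial=\frac12(\partial_\sigma+i\partial_y)$ and $\hat f(s)=\int e^{-s\tau}f(\tau)\,d\tau$. A *strip* is a set $|\mathrm{Re}\,s|\le a$, and $c$ stands for various positive constants.

## 2. The Sylvester equation with bounded coefficients

We first recall the result which we are going to extend.

**Theorem 2.1** [22, 18, 8]. *Let $A$ and $B$ be bounded. The map $X\mapsto AX+XB$ on $\mathfrak S_\infty$ is*

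*(i) bounded below, if and only if there is no $\lambda$ with $m(A-\lambda)=m((B+\lambda)^\star)=0$;*

*(ii) onto, if and only if there is no $\lambda$ with $m((A-\lambda)^\star)=m(B+\lambda)=0$;*

*(iii) bijective, if and only if $\sigma(A)\cap\sigma(-B)=\emptyset$.*

In case (iii), the solution is

$$X=\frac1{2\pi i}\oint(\lambda-A)^{-1}C(\lambda+B)^{-1}\,d\lambda,\tag{2.1}$$

where the contour surrounds $\sigma(A)$ and leaves $\sigma(-B)$ outside. The three conditions say that the following numbers, respectively, are positive:

$$\begin{aligned}
\varkappa_-(A,B)&=\inf_{\lambda\in\mathbb C}\bigl[m(A-\lambda)+m((B+\lambda)^\star)\bigr],\\
\varkappa_+(A,B)&=\inf_{\lambda\in\mathbb C}\bigl[m((A-\lambda)^\star)+m(B+\lambda)\bigr]=\varkappa_-(B,A),\\
\varkappa(A,B)&=\inf_{\lambda\in\mathbb C}\bigl[r_A(\lambda)+r_B(-\lambda)\bigr].
\end{aligned}$$

For matrices, the last one is Varah's measure of spectral separation [23]. All three make sense for generators, although the infima need not be attained.

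Recall that $r_A(\lambda)=\min\{m(A-\lambda),m((A-\lambda)^\star)\}$, and that the two numbers under the minimum coincide off $\sigma(A)$. The function $r_A$ is continuous, and $r_A(\lambda)\ge1$ for large $\mathrm{Re}\,\lambda$ by the Hille–Yosida estimate.

**Lemma 2.2.** *For any generators $A$ and $B$, $\varkappa=\min\{\varkappa_-,\varkappa_+\}$.*

*Proof.* Clearly, $\varkappa\le\varkappa_0:=\min\{\varkappa_-,\varkappa_+\}$. Put $f(\lambda)=r_A(\lambda)+r_B(-\lambda)$. If $\lambda\notin\sigma(A)$ or $-\lambda\notin\sigma(B)$, then $f(\lambda)$ is the smaller of the two brackets defining $\varkappa_\pm$, so $f(\lambda)\ge\varkappa_0$. Otherwise, $f(\lambda)=0$. Since $f$ is continuous and not identically zero on the connected set $\mathbb C$, we get $f\ge\varkappa_0$ everywhere. ∎

## 3. The Sylvester equation for generators on Hilbert spaces

**Lemma 3.1.** *A bounded operator $X$ solves (1.1), if and only if (1.2) holds for all $t\ge0$, the integral being strong.*

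*Proof.* If $X$ is a solution and $x\in D(B)$, then $T(t)XS(t)x$ has the derivative $T(t)CS(t)x$. This gives (1.2) by density. Conversely, (1.2) implies for $x\in D(B)$ that

$$\frac{T(t)Xx-Xx}{t}=\frac{T(t)XS(t)x-Xx}{t}-T(t)X\,\frac{S(t)x-x}{t}\longrightarrow Cx-XBx,\qquad t\to+0.\qquad∎$$

For $1\le p\le\infty$, define the *Sylvester operator* $\mathcal L_p=\mathcal L_p^{A,B}$ in $\mathfrak S_p(\mathcal K,\mathcal H)$ by setting $\mathcal L_pX=C$ whenever $X,C\in\mathfrak S_p$ satisfy (1.1).

Let $p<\infty$ and $1/p+1/p'=1$. By Lemma 3.1, $\mathcal L_p$ is the generator of the strongly continuous semigroup $X\mapsto T(t)XS(t)$. Under the pairing $\mathrm{tr}(YX)$, the dual semigroup is $Y\mapsto S(t)YT(t)$ on $\mathfrak S_{p'}(\mathcal H,\mathcal K)$. The adjoint of a generator is the weak$^*$ generator of the dual semigroup [10, Section II.2]. Hence, Lemma 3.1 also gives

$$\bigl(\mathcal L_p^{A,B}\bigr)'=\mathcal L_{p'}^{B,A},\qquad1\le p<\infty.\tag{3.1}$$

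In particular, all the operators $\mathcal L_p$ are closed.

**Theorem 3.2.** *Let $A$ and $B$ be arbitrary generators on Hilbert spaces, and let $1\le p\le\infty$. The operator $\mathcal L_p$ is*

*(i) bounded below, if and only if $\varkappa_-(A,B)>0$;*

*(ii) onto, if and only if $\varkappa_+(A,B)>0$;*

*(iii) bijective, if and only if $\varkappa(A,B)>0$.*

The proof rests on two lemmas. The first one uses Berberian's quotient construction [4].

**Lemma 3.3.** *If $m(\mathcal L_p)=0$, then there exist $\zeta\ne0$ and $X_j\in D(\mathcal L_p)$ with $\|X_j\|_p=1$ such that, in $\mathfrak S_p$,*

$$\mathcal L_pX_j\to0,\qquad T(1)X_j-\zeta X_j\to0,\qquad\zeta X_jS(1)-X_j\to0.$$

*Proof.* Consider the Banach space $\ell^\infty(\mathfrak S_p)/c_0(\mathfrak S_p)$, whose norm is $\limsup_j\|X_j\|_p$. Let $\mathcal F$ be the subspace of classes represented by sequences in $D(\mathcal L_p)$ with $\mathcal L_pX_j\to0$. By assumption, $\mathcal F\ne\{0\}$. Since $\mathcal L_p(T(1)X)=T(1)\mathcal L_pX$, left multiplication by $T(1)$ is a bounded operator on the closure of $\mathcal F$.

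Let $\zeta$ be a boundary point of the spectrum of this operator. It is an approximate eigenvalue, and the approximate eigenvectors can be chosen in $\mathcal F$. We take one suitable term from each of the representing sequences and normalize it. This gives $X_j$ with the first two properties.

By (1.2), $T(1)X_jS(1)-X_j\to0$. Together with the second property, this gives the third one. The third property excludes $\zeta=0$. ∎

**Lemma 3.4.** *Assume that $m(A-2\pi ik)+m((B+2\pi ik)^\star)\ge\varkappa_0>0$ for all $k\in\mathbb Z$. Then there is $c$ such that for all $X\in D(\mathcal L_p)$*

$$\|X\|_p\le c\,\bigl(\|\mathcal L_pX\|_p+\|E\|_p+\|F\|_p\bigr),\qquad E=(T(1)-I)X,\quad F=X(S(1)-I).\tag{3.2}$$

*Proof.* Let $M$ bound $\|T(t)\|$ and $\|S(t)\|$ on $[0,1]$, and put

$$P_k=\int_0^1e^{-2\pi ikt}T(t)\,dt,\qquad Q_k=\int_0^1e^{2\pi ikt}S(t)\,dt.$$

These operators commute with $T(1)$ and $S(1)$, respectively, and satisfy

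$$(A-2\pi ik)P_k=T(1)-I,\qquad(B+2\pi ik)^\star Q_k^\star=(S(1)-I)^\star.\tag{3.3}$$

We show that the operator $Z=\sum_kP_k^3XQ_k^3$ is both small and close to $X$.

*Step 1: two inequalities.* By Bessel's inequality, the column operator $x\mapsto(P_kx)_k$ from $\mathcal H$ to $\ell^2(\mathcal H)$ has norm at most $M$. So does the row operator $(x_k)_k\mapsto\sum P_kx_k$, which is the adjoint of $x\mapsto(P_k^\star x)_k$. The same holds for $Q_k$. Consequently,

$$\Bigl\|\sum_kP_kY_kQ_k\Bigr\|_p\le M^2\Bigl\|\bigoplus_kY_k\Bigr\|_p,\qquad\Bigl\|\bigoplus_kP_kYQ_k\Bigr\|_p\le M^2\|Y\|_p.\tag{3.4}$$

Indeed, the first operator is the product of a row, a block diagonal operator and a column. The second one is the diagonal part of the matrix $(P_jYQ_k)_{j,k}$, which is the product of a column, $Y$ and a row. Taking the diagonal part does not increase $\|\cdot\|_p$, since it is an average of multiplications by unitary operators on both sides.

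*Step 2: $Z$ is small.* Put $Y_k=P_k^2XQ_k^2$. If $m(A-2\pi ik)\ge\varkappa_0/2$, then $A-2\pi ik$ has a left inverse $V_k$ with $\|V_k\|\le2/\varkappa_0$. By (3.3), $P_k=V_k(T(1)-I)$, and so

$$Y_k=V_k\,(P_kEQ_k)\,Q_k.$$

For every other $k$, the operator $(B+2\pi ik)^\star$ has a left inverse $R_k^\star$ with $\|R_k\|\le2/\varkappa_0$. Then $Q_k=(S(1)-I)R_k$, and so

$$Y_k=P_k\,(P_kFQ_k)\,R_k.$$

Since $Z=\sum P_kY_kQ_k$, the two inequalities (3.4) give

$$\|Z\|_p\le2M^5\varkappa_0^{-1}\bigl(\|E\|_p+\|F\|_p\bigr).\tag{3.5}$$

*Step 3: $Z$ is close to $X$.* Let $b$ be the convolution of three copies of the indicator function of $[0,1]$. Then $b\ge0$ and $b(t)+b(t+1)+b(t+2)=1$ on $[0,1]$. By the semigroup law,

$$P_k^3=\int_0^1e^{-2\pi ikt}\widetilde T(t)\,dt,\qquad Q_k^3=\int_0^1e^{2\pi ikt}\widetilde S(t)\,dt,$$

where $\widetilde T(t)=\sum_{j=0}^2b(t+j)T(t+j)$ and $\widetilde S$ is defined similarly. Parseval's identity for the functions $X\widetilde S(t)x$ and $\widetilde T(t)^\star x'$, with $x\in\mathcal K$ and $x'\in\mathcal H$, yields

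$$Z=\int_0^1\widetilde T(t)X\widetilde S(t)\,dt=\sum_{j,l=0}^2\int_0^1b(t+j)\,b(t+l)\;T(t)\bigl[T(j)XS(l)\bigr]S(t)\,dt.$$

Here $\|T(j)XS(l)-X\|_p\le c(\|E\|_p+\|F\|_p)$ for $j,l\le2$. Moreover, $\|T(t)XS(t)-X\|_p\le M^2\|\mathcal L_pX\|_p$ on $[0,1]$ by (1.2). As the weights sum to one,

$$\|Z-X\|_p\le c\bigl(\|\mathcal L_pX\|_p+\|E\|_p+\|F\|_p\bigr).$$

Together with (3.5), this proves (3.2). ∎

*Proof of Theorem 3.2.* (i) *Necessity.* Take unit vectors $u\in D(A)$, $v\in D(B^\star)$ and put $X=\langle\cdot,v\rangle u$. Then $\|X\|_p=1$, and for every $\lambda$

$$\mathcal L_pX=\langle\cdot,v\rangle(A-\lambda)u+\langle\cdot,(B+\lambda)^\star v\rangle u.$$

Hence,

$$m(\mathcal L_p)\le\varkappa_-(A,B).\tag{3.6}$$

*Sufficiency.* Suppose that $\varkappa_->0$ but $m(\mathcal L_p)=0$. Take $\zeta=e^\nu$ and $X_j$ from Lemma 3.3. Replacing $(A,B)$ with $(A-\nu,B+\nu)$ changes neither $\mathcal L_p$ nor $\varkappa_-$, and makes $\zeta=1$. Now the right-hand side of (3.2) tends to zero along $X_j$, which contradicts $\|X_j\|_p=1$.

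(ii) A closed densely defined operator between Banach spaces is onto exactly when its adjoint is bounded below. It is bounded below exactly when its adjoint is onto [6, Theorems 2.20, 2.21]. For $p<\infty$, we apply the first fact to $\mathcal L_p^{A,B}$. For $p=\infty$, we apply the second one to $\mathcal L_1^{B,A}$. By (3.1), in both cases $\mathcal L_p^{A,B}$ is onto, if and only if $\mathcal L_{p'}^{B,A}$ is bounded below. By (i), this means $\varkappa_-(B,A)>0$.

(iii) This follows from (i), (ii), the closed graph theorem and Lemma 2.2. ∎

Applying (iii) to the pair $(A-z,B)$, we obtain the spectrum.

**Corollary 3.5.** *For every $1\le p\le\infty$,*

$$\sigma(\mathcal L_p)=\bigcap_{\varepsilon>0}\bigl(\sigma_\varepsilon(A)+\sigma_\varepsilon(B)\bigr).$$

**Corollary 3.6.** *Let $A_1,\dots,A_N$ generate strongly continuous semigroups on Hilbert spaces, and let $G_N$ generate their Hilbert tensor product. Then*

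$$\sigma(G_N)=\bigcap_{\varepsilon>0}\bigl(\sigma_\varepsilon(A_1)+\dots+\sigma_\varepsilon(A_N)\bigr).$$

*Proof.* The operator $G_2$ is unitarily equivalent to $\mathcal L_2^{A_1,A_2'}$, and $r_{A_2'}=r_{A_2}$. This settles the case $N=2$. Moreover, (3.1), (3.6) and Lemma 2.2 give $r_{G_2}(\lambda_1+\lambda_2)\le r_{A_1}(\lambda_1)+r_{A_2}(\lambda_2)$. Iterating this inequality proves the inclusion $\supset$ for all $N$.

We prove $\subset$ by induction. Let $z\in\sigma(G_N)$ and $\varepsilon>0$. By the case of two factors, there are $z_k$ with $r_{G_{N-1}}(z_k)\to0$ and $r_{A_N}(z-z_k)<\min\{\varepsilon,1/k\}$. The real parts of $z_k$ are bounded, so $\widetilde A_1=\bigoplus_k(A_1-z_k)$ is a generator.

Replacing $A_1$ with $\widetilde A_1$ turns $G_{N-1}$ into $\bigoplus_k(G_{N-1}-z_k)$, which is not invertible. We also have $\sigma_\varepsilon(\widetilde A_1)=\bigcup_k(\sigma_\varepsilon(A_1)-z_k)$. The induction hypothesis therefore gives $z_k\in\sum_{j<N}\sigma_\varepsilon(A_j)$ for some $k$. It remains to add $z-z_k\in\sigma_\varepsilon(A_N)$. ∎

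**Remark 3.7.** If just one semigroup, say $T$, is eventually norm continuous, then $\sigma(\mathcal L_p)=\sigma(A)+\sigma(B)$. In Hilbert spaces, this contains both cases of [3] quoted above.

Indeed, let $r_A(\lambda_k)\to0$ and $r_B(z-\lambda_k)\to0$. Then $\mathrm{Re}\,\lambda_k$ is bounded. Passing to a subsequence and, if necessary, to adjoints, we find unit vectors $x_k$ with $T(t)x_k-e^{\lambda_kt}x_k\to0$ locally uniformly in $t$. Eventual norm continuity then excludes $|\mathrm{Im}\,\lambda_k|\to\infty$. Any limit point $\lambda$ of the sequence satisfies $\lambda\in\sigma(A)$ and $z-\lambda\in\sigma(B)$.

**Remark 3.8.** The criterion fails in Banach spaces. Take a positive semigroup $T$ with growth bound zero and negative spectral bound [12]. Its resolvent is bounded on the imaginary axis, and $1$ is an approximate eigenvalue of $T(1)$. For $B=d/dt$ on $L^1(\mathbb R/\mathbb Z)$, we thus have $\varkappa(A,B)>0$. Given $x\in D(A)$, put

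$$Xf=\int_0^1f(t)\bigl[(1-t)T(t+1)x+tT(t)x\bigr]dt.$$

Then $\|X\|\ge\|T(1)x\|$, while $(AX+XB)f=\int_0^1f(t)T(t)(T(1)x-x)\,dt$. Hence, the Sylvester operator is not bounded below.

## 4. Application to the neutral system (1.3)

Introduce the distribution $L=\mu'-\eta$, supported in $[0,h]$, and put

$$\Delta(s)=\hat L(s)=s\hat\mu(s)-\hat\eta(s),\qquad d(s)=\det\Delta(s),\qquad\Lambda=\{s:d(s)=0\}.$$

The set $\Lambda$ is invariant under complex conjugation. In every strip, $\Delta$ and $\Delta'$ are $O(1+|s|)$. Since $\hat\mu(s)\to I$ uniformly as $\mathrm{Re}\,s\to+\infty$, we can fix $\omega>0$ such that

$$\|\Delta(s)/s-I\|\le\tfrac12,\qquad\|\Delta^{-1}(s)\|\le2/|s|,\qquad|d(s)|\ge(|s|/2)^n\qquad\text{for }\ \mathrm{Re}\,s\ge\omega.\tag{4.1}$$

### 4.1. Neutral system as a semigroup and the operator Lyapunov equation

**Lemma 4.1.** *Given $a,\varepsilon>0$, there is $c$ such that*

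$$|d(s)|\ge c^{-1}(1+|s|)^n,\qquad\|\Delta^{-1}(s)\|\le c\,(1+|s|)^{-1},$$

*whenever $|\mathrm{Re}\,s|\le a$ and $\mathrm{dist}(s,\Lambda)\ge\varepsilon$.*

*Proof.* The second bound follows from the first one by Cramer's rule. Suppose that the first one fails along $s_k=\sigma_k+iy_k$. Then $|y_k|\to\infty$, and we may assume $\sigma_k\to\sigma$. The entire functions $f_k(z)=|y_k|^{-n}d(z+iy_k)$ are locally uniformly bounded, so a subsequence converges to an entire function $f$. We have $f(\sigma)=0$, whereas $|f(\omega)|\ge2^{-n}$ by (4.1). By Hurwitz's theorem, the $f_k$ have zeros tending to $\sigma$. This contradicts $\mathrm{dist}(s_k,\Lambda)\ge\varepsilon$. ∎

On the Hilbert space $\mathbb C^n\times L^2([-h,0],\mathbb C^n)$, consider

$$\mathcal A(\varphi_0,\Phi)=\Bigl(\int d\eta(\theta)\Phi(-\theta),\ \Phi'\Bigr),\qquad D(\mathcal A)=\Bigl\{(\varphi_0,\Phi):\ \Phi\in H^1,\ \varphi_0=\int d\mu(\theta)\Phi(-\theta)\Bigr\}.$$

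Since $\mu$ has an invertible atom at zero, $\mathcal A$ generates a strongly continuous semigroup [7]. It is the solution semigroup of (1.3).

**Theorem 4.2.** *The operator Lyapunov equation*

$$\mathcal A^\star\mathcal P+\mathcal P\mathcal A=-\mathcal W\tag{4.2}$$

*has a solution for every bounded $\mathcal W$, if and only if the Lyapunov condition holds. The solution is then unique.*

*Proof.* The equation $(s-\mathcal A)(\varphi_0,\Phi)=(\psi_0,\Psi)$ is equivalent to

$$\Phi(\theta)=e^{s\theta}v+g(\theta),\qquad g(\theta)=\int_\theta^0e^{s(\theta-\xi)}\Psi(\xi)\,d\xi,$$

$$\Delta(s)v=\psi_0-s\int d\mu(\theta)g(-\theta)+\int d\eta(\theta)g(-\theta).$$

Thus, the points of $\Lambda$ are eigenvalues of $\mathcal A$. In a strip, $\max|g|\le c\|\Psi\|_{L^2}$. By Lemma 4.1, the resolvent of $\mathcal A$ is therefore bounded on the part of any strip where $\mathrm{dist}(s,\Lambda)\ge\varepsilon$.

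*Sufficiency.* Let the infimum in (1.4) exceed $2\varepsilon$. For every $\lambda$, one of the points $\bar\lambda$, $-\lambda$ lies at distance at least $\varepsilon$ from $\Lambda$. Hence, $r_{\mathcal A}(\bar\lambda)+r_{\mathcal A}(-\lambda)$ is bounded away from zero in every strip. Outside a sufficiently wide strip, this sum is at least one. We conclude that $\varkappa(\mathcal A^\star,\mathcal A)>0$, and Theorem 3.2(iii) applies.

*Necessity.* For $s_1,s_2\in\Lambda$, the choice $\lambda=\bar s_1$ gives

$$\varkappa_+(\mathcal A^\star,\mathcal A)\le m(\mathcal A-s_1)+m(\mathcal A+\bar s_1)\le|s_1+s_2|.$$

It remains to use Theorem 3.2(ii). ∎

### 4.2. Convolution form of Definition 1.1

For a matrix distribution $f$, put $f^\sharp(\tau)=f(-\tau)^T$, so that $(f*g)^\sharp=g^\sharp*f^\sharp$. Let $\delta_0$ be the Dirac measure.

**Lemma 4.3.** *A real continuous $U=U^\sharp$ is a delay Lyapunov matrix associated with $W$, if and only if*

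$$\mathrm{supp}\,(U*L)\subset(-\infty,0],\qquad L^\sharp*U*L=W\delta_0.\tag{4.3}$$

*Proof.* The first condition restates the dynamic property. Assume that it holds, and consider the continuous functions $V=\mu^\sharp*U*\mu$ and $G=\mu^\sharp*U*\eta$. Then

$$Z:=L^\sharp*U*L=-V''+(G-G^\sharp)'+\eta^\sharp*U*\eta.$$

The distribution $V'-G=\mu^\sharp*(U*L)$ vanishes on $(0,\infty)$. Applying $\sharp$, we get $V'=-G^\sharp$ on $(-\infty,0)$. Hence, $V'$ is continuous except for the jump $G(0)+G(0)^T$ at zero, and

$$Z=-\bigl(G(0)+G(0)^T\bigr)\delta_0+Y'$$

with a continuous $Y$. On the other hand, $Z=Z^\sharp$ is supported in $(-\infty,0]$, and so in $\{0\}$. Therefore, $Y$ is constant. Finally, $G(0)+G(0)^T$ is the left-hand side of the algebraic property. ∎

The functionals of neutral systems involve $U'$ and $U''$ [16], so that continuity of $U$ alone is not enough to write them down. This motivates the following notion.

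**Definition 4.4.** A delay Lyapunov matrix $U$ is called *regular*, if $\widehat{\rho U}(iy)=O(y^{-2})$ as $|y|\to\infty$ for every $\rho\in\mathcal C_c^\infty(\mathbb R)$.

By Plancherel's theorem, regularity makes the quadratic form with the kernel $U''(\theta-\xi)$ bounded on $L^2$ of any finite interval. If $U''$ is a locally finite measure, that is, if $U'$ has locally bounded variation, then $U$ is regular.

Fix a smooth real function $\rho$ with $\rho=0$ on $(-\infty,-1]$ and $\rho(\tau)+\rho(-\tau)=1$.

**Lemma 4.5.** *Let $U$ be a delay Lyapunov matrix associated with $W$. Then $N=(\rho U)*L$ is supported in $[-1,1+h]$, and*

$$\Delta^T(-s)\hat N(s)+\hat N^T(-s)\Delta(s)=W,\qquad s\in\mathbb C.\tag{4.4}$$

*In every strip, $\hat N(s)=O(1+|s|)$. If $U$ is regular, then $\hat N(s)=O((1+|s|)^{-1})$ there.*

*Proof.* The claim on the support follows from the dynamic property. Since $U=\rho U+(\rho U)^\sharp$, (4.3) gives $L^\sharp*N+N^\sharp*L=W\delta_0$, which is (4.4).

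Choose $\rho_0\in\mathcal C_c^\infty$ equal to one near $[-1,1+h]$, and $\rho_1\in\mathcal C_c^\infty$ equal to $\rho$ near $\mathrm{supp}\,\rho_0-[0,h]$. Then $N=\rho_0\cdot((\rho_1U)*L)$, whence

$$\hat N(s)=\frac1{2\pi}\int_{\mathbb R}\hat\rho_0(s-i\xi)\,\widehat{\rho_1U}(i\xi)\,\Delta(i\xi)\,d\xi.$$

Both estimates follow, because $\hat\rho_0$ decreases rapidly in every strip. ∎

### 4.3. Derivation of $U$

Assume that the Lyapunov condition holds. Huang's construction for retarded systems [15] adds finitely many residues to a Fourier integral, but here there may be infinitely many unstable roots. We therefore replace the contour in (2.1) with a smooth cutoff, as in the $\bar\partial$-approach to Bézout equations [14].

Choose smooth functions $\alpha,\beta:\mathbb R\to[0,1]$ such that

- $\alpha=0$ on $(-\infty,-\omega-1]$ and $\alpha=1$ on $[-\omega,\infty)$;
- $\beta=0$ on $(-\infty,\frac14]$ and $\beta(t)+\beta(1-t)=1$.

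Put

$$q(s)=\alpha(\mathrm{Re}\,s)\,|d(s)|^2,\qquad\chi(s)=\beta\Bigl(\frac{q(s)}{q(s)+q(-s)}\Bigr).$$

By (1.4), (4.1) and Lemma 4.1, in every strip

$$q(s)+q(-s)\ge c\,(1+|s|)^{2n}.\tag{4.5}$$

Hence, $\chi$ is smooth and has a bounded gradient. It satisfies $\chi(s)+\chi(-s)=1$ and $\chi(\bar s)=\chi(s)$, and it vanishes near $\Lambda$ and for $\mathrm{Re}\,s\le-\omega-1$.

On the support of $\chi$, we have $q(s)\ge\frac14(q(s)+q(-s))$. By (4.5) and Cramer's rule, $\Delta^{-1}(s)$ and its derivative are $O((1+|s|)^{-1})$ on the part of this support in any strip. The same holds for $\Delta^{-1}(-s)$ on the support of $1-\chi$. It follows that

$$F(s)=\frac1\pi\,\bar\partial\chi(s)\,\Delta^{-T}(-s)\,W\,\Delta^{-1}(s)$$

is smooth, is supported in $|\mathrm{Re}\,s|\le\omega+1$, and is $O((1+|s|)^{-2})$.

**Theorem 4.6.** *Under the Lyapunov condition,*

$$U(\tau)=\iint_{\mathbb C}F(s)\,e^{s\tau}\,d\sigma\,dy\tag{4.6}$$

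*is a regular delay Lyapunov matrix associated with $W$.*

*Proof.* The integral converges absolutely and defines a continuous function. The symmetries of $\chi$ give $F(\bar s)=\overline{F(s)}$ and $F(-s)=F^T(s)$. Thus, $U$ is real and $U=U^\sharp$.

For a polynomially bounded $H$ supported in a strip, define the distribution $\mathcal I[H]$ by

$$\langle\mathcal I[H],\varphi\rangle=\iint H(s)\hat\varphi(-s)\,d\sigma\,dy,\qquad\varphi\in\mathcal C_c^\infty.$$

Then $U=\mathcal I[F]$. Convolution with $L$ on the right multiplies $H$ by $\Delta(s)$ on the right. Convolution with $L^\sharp$ on the left multiplies $H$ by $\Delta^T(-s)$ on the left.

If a smooth function $\Xi$ and its gradient decrease rapidly in the strip $|\sigma|\le a$, then

$$\frac1\pi\iint_{|\sigma|\le a}\bar\partial\Xi\,d\sigma\,dy=\frac1{2\pi}\int_{\mathbb R}\bigl(\Xi(a+iy)-\Xi(-a+iy)\bigr)dy.$$

Let $a\ge\omega+1$. With $\Xi=\chi(s)\hat\varphi(-s)W$, we get

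$$\langle L^\sharp*U*L,\varphi\rangle=\frac1{2\pi}\int\hat\varphi(-a-iy)\,dy\;W=\varphi(0)W.$$

With $\Xi=(\chi(s)-1)\Delta^{-T}(-s)W\hat\varphi(-s)$, we get

$$\langle U*L,\varphi\rangle=\frac1{2\pi}\int\Delta^{-T}(a-iy)\,W\,\hat\varphi(a-iy)\,dy.$$

If $\mathrm{supp}\,\varphi\subset(0,\infty)$, the last integral tends to zero as $a\to\infty$ by (4.1). This proves (4.3).

Finally, $\widehat{\varphi U}(i\xi)=\iint F(s)\hat\varphi(i\xi-s)\,d\sigma\,dy=O(\xi^{-2})$, so $U$ is regular. ∎

**Lemma 4.7.** *If $\mu$ is a finite sum of point masses, then the second derivative of (4.6) is a locally finite measure.*

*Proof.* Put $M(s)=\Delta(s)/s$. In the formula for $\chi$, we may replace $d$ with $\det M$. Consequently,

$$s^2F(s)=\Theta\bigl(\sigma,M(s),M'(s),M(-s),M'(-s)\bigr),$$

where $\Theta$ is smooth on the open set on which the denominator $\alpha(\sigma)|\det M(s)|^2+\alpha(-\sigma)|\det M(-s)|^2$ is positive. Indeed, $\beta'$ vanishes near the points of this set where one of the determinants is zero. By (4.5), the denominator is bounded away from zero for $|\sigma|\le\omega+2$, $s\neq0$. In this strip, $M-\hat\mu$ and $M'-\hat\mu'$ are $O(1/|s|)$. Replacing $M$ with $\hat\mu$ in $\Theta$ therefore causes an error $O(1/|y|)$ for large $|y|$.

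Choose a basis $\mathbf h=(h_1,\dots,h_\ell)$ of the additive group generated by the positions of the masses. Then $\hat\mu(\pm s)$ and $\hat\mu'(\pm s)$ are smooth functions of $\sigma$ and $y\mathbf h\in\mathbb T^\ell=(\mathbb R/2\pi\mathbb Z)^\ell$. By Kronecker's theorem, the points $y\mathbf h$ with large $y$ are dense in $\mathbb T^\ell$. So the denominator formed with $\hat\mu$ is positive on the whole torus, and

$$s^2F(s)=f(\sigma,y\mathbf h)+F_1(s),\qquad F_1(s)=O\bigl((1+|y|)^{-1}\bigr).$$

Here $f$ is smooth on $\mathbb R\times\mathbb T^\ell$, and both terms vanish for $|\sigma|\ge\omega+1$.

By Plancherel's theorem, $\mathcal I[F_1]\in L^2_{\rm loc}$. Expand $f(\sigma,\vartheta)=\sum_kf_k(\sigma)e^{-ik\cdot\vartheta}$, where $\sum_k\max|f_k|<\infty$. Then

$$U''=\mathcal I[s^2F]=2\pi\sum_{k\in\mathbb Z^\ell}\Bigl(\int f_k(\sigma)e^{\sigma\,k\cdot\mathbf h}d\sigma\Bigr)\delta_{k\cdot\mathbf h}+\mathcal I[F_1],$$

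and the point masses are summable on every bounded interval. ∎

## 5. Existence and uniqueness of the delay Lyapunov matrix

We begin with uniqueness, which requires less than (1.4).

**Lemma 5.1.** *The only delay Lyapunov matrix associated with $W=0$ is $U=0$, if and only if $\Lambda\cap(-\Lambda)=\emptyset$.*

*Proof.* Let $\pm s\in\Lambda$. Choose nonzero vectors with $v^T\Delta(s)=0$ and $w^T\Delta(-s)=0$, taking $w=v$ if $s=0$. The function $U_0(\tau)=e^{s\tau}wv^T+e^{-s\tau}vw^T$ is nonzero, and it satisfies $U_0=U_0^\sharp$ and $U_0*L=0$. By Lemma 4.3, its real or imaginary part is a nontrivial delay Lyapunov matrix associated with $W=0$.

Conversely, let $\Lambda\cap(-\Lambda)=\emptyset$ and let $U$ be associated with $W=0$. By (4.4), the meromorphic function $H(s)=\hat N(s)\Delta^{-1}(s)$ satisfies $H(s)=-H^T(-s)$. Its poles thus lie in $\Lambda\cap(-\Lambda)$, so $H$ is entire. An entire quotient of entire functions of exponential type is of exponential type [17, Chapter I], and hence so is $H$.

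By (4.1) and the symmetry of $H$, for some $j$ we have

$$\|H(s)\|\le c\,(1+|s|)^je^{(1+h)|\mathrm{Re}\,s|},\qquad|\mathrm{Re}\,s|\ge\omega.$$

The Phragmén–Lindelöf principle extends this bound to the remaining strip. By the Paley–Wiener–Schwartz theorem, $H=\hat Y$ for a compactly supported distribution $Y$. We have $Y^\sharp=-Y$ and $(\rho U-Y)*L=0$.

By (4.1), $\Delta^{-1}$ is the Laplace transform of a function supported in $[0,\infty)$, which is a convolution inverse of $L$. As the support of $\rho U-Y$ is bounded from the left, we conclude that $\rho U=Y$. Hence, $U=Y+Y^\sharp=0$. ∎

We can now state the result for system (1.3).

**Theorem 5.2.** *The following statements are equivalent.*

*(a) The Lyapunov condition (1.4) holds.*

*(b) Equation (4.2) has a solution for every bounded $\mathcal W$.*

*(c) For every $W=W^T$, there exists a regular delay Lyapunov matrix associated with $W$.*

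*If $\mu$ is a finite sum of point masses, they are also equivalent to the following one.*

*(d) For every $W=W^T$, there exists a delay Lyapunov matrix associated with $W$ whose derivative has locally bounded variation.*

*Under these conditions, (4.6) is the only delay Lyapunov matrix associated with $W$, whether regular or not.*

The equivalence of (a) and (b) is Theorem 4.2, and (d) implies (c). The remaining implications are proved in Sections 5.1 and 5.2.

### 5.1. Sufficiency part

Assume (a). Theorem 4.6 gives (c), and Lemma 4.7 gives (d) in the case of point masses. Since (1.4) implies $\Lambda\cap(-\Lambda)=\emptyset$, Lemma 5.1 shows that any two delay Lyapunov matrices associated with the same $W$ coincide.

### 5.2. Necessity part

Assume (c), and suppose that $s_k+s_k'\to0$ for some $s_k,s_k'\in\Lambda$. By (4.1), these roots lie in a common strip. Choose unit vectors with $\Delta(s_k)v_k=0$ and $\Delta(s_k')w_k=0$. Passing to a subsequence, we may assume that $v_k\to v$ and $w_k\to w$.

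Given $W$, take a regular $U$ and evaluate (4.4) at $s_k$:

$$w_k^TWv_k=\bigl[(\Delta(-s_k)-\Delta(s_k'))w_k\bigr]^T\hat N(s_k)v_k.$$

The bracket is $O(|s_k+s_k'|(1+|s_k|))$, and $\hat N(s_k)=O((1+|s_k|)^{-1})$ by Lemma 4.5. Therefore, $w^TWv=0$ for every real symmetric $W$. Taking $W=xx^T$, we find that $(w^Tx)(v^Tx)=0$ for all $x\in\mathbb R^n$. This is impossible for nonzero $v$ and $w$, and the proof of Theorem 5.2 is complete. ∎

### 5.3. The role of regularity

We finally show that the single delay criterion of [16] does not carry over literally to incommensurate delays. Given an irrational $\gamma>0$, consider system (1.3) with the delays $1$ and $\gamma$ and with $\Delta=\mathrm{diag}(\Delta_1,\Delta_2)$, where

$$\Delta_1(s)=(s+2)\bigl(1-e^{1-s}\bigr),\qquad\Delta_2(s)=(s+2)\bigl(1+e^{-\gamma(s+1)}\bigr).\tag{5.1}$$

Its roots are $-2$, $s_k=1+2\pi ik$ and $-1+i\pi(2l+1)/\gamma$, where $k,l\in\mathbb Z$. No two of them are opposite. However, the Lyapunov condition fails, since $k\gamma$ is dense modulo one.

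**Theorem 5.3.** *For $\gamma=\sqrt2$, system (5.1) has a unique delay Lyapunov matrix for every $W$. For $\gamma$ in a dense $G_\delta$ set of positive irrationals, it has none whenever $W_{21}\ne0$.*

*Proof.* Let $\gamma=\sqrt2$. Uniqueness follows from Lemma 5.1. Each of the two scalar equations satisfies the Lyapunov condition, so Theorem 4.6 provides $U_{11}$ and $U_{22}$. By Lemma 4.3, we may take $U_{21}=W_{21}u$ and $U_{12}=W_{21}u^\sharp$, provided that $u$ is real and continuous and, with $L=\mathrm{diag}(L_1,L_2)$,

$$\mathrm{supp}(u*L_1)\subset(-\infty,0],\qquad\mathrm{supp}(L_2^\sharp*u)\subset[0,\infty),\qquad L_2^\sharp*u*L_1=\delta_0.\tag{5.2}$$

Put

$$u(\tau)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{iy\tau}\,dy}{\Delta_2(-iy)\Delta_1(iy)}+\sum_{k\in\mathbb Z}\frac{e^{s_k\tau}}{\Delta_2(-s_k)\Delta_1'(s_k)}.$$

The $k$-th denominator equals $(4-s_k^2)(1+e^{2\pi ik\gamma})$, and $|1+e^{2\pi ik\gamma}|\ge2\,\mathrm{dist}(2k\gamma,\mathbb Z)$. Since $\gamma$ is a quadratic irrational, the points $2k\gamma$ with $|k|\le K$ are $c/K$-separated modulo one. Hence,

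$$\sum_{1\le|k|\le K}\mathrm{dist}(2k\gamma,\mathbb Z)^{-1}=O(K\log K).$$

Summing over dyadic blocks, we see that the series converges absolutely. So $u$ is continuous, and it is real by conjugate symmetry.

Convolution with $L_1$ annihilates the series. Thus, $u*L_1$ is the inverse Fourier transform of $1/\Delta_2(-iy)$. As $1/\Delta_2$ is bounded and holomorphic in the closed right half-plane, the first and third conditions in (5.2) follow. By the residue theorem,

$$\langle L_2^\sharp*u,\varphi\rangle=\frac1{2\pi i}\int_{\mathrm{Re}\,s=2}\frac{\hat\varphi(-s)}{\Delta_1(s)}\,ds.$$

This vanishes when $\mathrm{supp}\,\varphi\subset(-\infty,0)$, which is the second condition.

Now let $\gamma$ be arbitrary, and suppose that $U$ exists. The $(2,1)$ entry of (4.4) at $s_k$ reads $W_{21}=\Delta_2(-s_k)\hat N_{21}(s_k)$. By Lemma 4.5,

$$|W_{21}|\le c\,k^2\,|1+e^{2\pi ik\gamma}|,\qquad k\ge1.$$

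For each $j$, the set of $\gamma>0$ such that $k^2|1+e^{2\pi ik\gamma}|<1/j$ for some $k\ge j$ is open. It is also dense, because it contains all positive fractions $(2l+1)/(2k)$ with $k\ge j$. For irrational $\gamma$ in the intersection of these sets, the last inequality forces $W_{21}=0$. ∎

## 6. Conclusion

We have characterized the solvability of the Sylvester equation for arbitrary semigroup generators on Hilbert spaces. The theorems of Lumer–Rosenblum and Davis–Rosenthal remain true once disjointness of the spectra is replaced with uniform separation of the pseudospectra, and the criterion is the same in all Schatten classes. For neutral systems with arbitrary delays, this separation is exactly the Lyapunov condition, which also characterizes the existence of regular delay Lyapunov matrices. The proof of Theorem 3.2 is by contradiction and gives no explicit upper bound for $\|\mathcal L_p^{-1}\|$. Finding a sharp bound in terms of $\varkappa(A,B)$ and the growth of the semigroups is left for future work.
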